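\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Co}{\mathbb{C}}

\title{An Interpolating Kernel for Holomorphic Functions of Slow Growth
on Coverings of Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Brudnyi's theorems on holomorphic functions of
slow growth on coverings of relatively compact domains in Stein
manifolds. They concern approximation of uniformly continuous functions,
peak points, extension of $CR$-functions and separation of points. All
four follow from one holomorphic kernel with exponential decay, which is
found by solving a single scalar $\dbar$-equation. No Banach bundles or
Banach sheaves are needed.
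\end{abstract}

\section{Introduction.}

Let $X$ be a connected Stein manifold of dimension $n$, let
$M\subset\subset X$ be a domain, and let
$$
r:X'\to X
$$
be a connected unbranched covering. For $S\subset X$ we write
$S':=r^{-1}(S)$, and $bS$ is the boundary of $S$. Fix a Riemannian metric
on $X$. Its lift to $X'$ defines a path metric $d$, a volume form $dV$ and
norms of covectors. Uniform continuity on $X'$ always refers to $d$. A
{\em weight} is a positive function $\psi$ on $X'$ whose logarithm is
uniformly continuous.

For a weight $\psi$ and $1\leq p<\infty$ put
$H^p_\psi(M'):={\cal O}(M')\cap L^p(\psi\,dV)$. For a function $f$ on $S'$
put
$$
|f|^S_{p,\psi}:=\sup_{x\in S}
\Big(\sum_{z\in r^{-1}(x)}|f(z)|^p\psi(z)\Big)^{1/p},
\qquad |f|^S_{\infty,\psi}:=\sup_{S'}|f| .
$$
When $S$ is open, the holomorphic functions with $|f|^S_{p,\psi}<\infty$
form a Banach space ${\cal H}_{p,\psi}(S')$. We say that
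$F\in{\cal O}(M')$ {\em peaks} at $y\in bM'$ if $F$ is unbounded, but is
bounded on $M'\setminus U$ for each neighbourhood $U$ of $y$. Then $y$ is a
{\em peak point} for every space containing $F$.

Gromov, Henkin and Shubin [GHS] constructed holomorphic $L^2$ functions
with local peaks on regular coverings of strictly pseudoconvex manifolds.
They also posed problems about zero-free functions, extension of
$CR$-functions and separation of points. Brudnyi [Br2] treated these
questions over Stein manifolds in four theorems, among them a theorem on
global peak points. We prove all four in their full generality.

The proofs in [Br2] pass to holomorphic Banach bundles on the base. They
depend on Bungart's Banach-valued version of Cartan's theorems [B], either
directly or through a holomorphic family of interpolation operators
[Br1, Theorem 1.3]. The peak point theorem also requires sup-norm estimates
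for Banach-valued $\dbar$-equations. Later, in [Br4], peak points for $p=2$
were obtained by $L^2$ methods, even over strictly pseudoconvex manifolds
that are not Stein. (That case is not considered here.) The later extension
theorem of [Br3] and the construction of the holomorphic family in [Br5]
again use Bungart's theory.

We replace this apparatus by a holomorphic function $K(z,w)$ that restricts
to the identity matrix on each fibre of $r$ and decays exponentially in
$d(z,w)$. The main observation concerns the universal covering, with deck
group $\Gamma$. In $(X'\times X')/\Gamma$, the part of the diagonal lying
over a compact subset of $X$ is compact. A cut-off function of the diagonal
is therefore square integrable there, and the standard $L^2$ estimate
corrects it to a holomorphic function. Holomorphic dependence on both
variables and uniformity over the sheets are automatic.

Several ingredients are borrowed. Viewing invariant kernels as functions on
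$(X'\times X')/\Gamma$ is familiar from Atiyah [A]. Logarithmic poles in
$L^2$ estimates go back to H\"ormander and Bombieri, and $L^2$ estimates on
coverings with a smoothed distance in the exponent were used by Napier [N]
and L\'arusson [L]. Squaring an $L^2$ interpolant to make it summable
appears in [Br5]. Section 4 is modelled on the averaging by Poincar\'e
series of Earle and Marden [EM] on Riemann surfaces. Section 6 keeps the
plan of [Br2], which is to extend on the base and then restrict to the
diagonal; the decay of $K$ removes the convergence difficulties met there.
Section 7 is the usual general position argument from the proof of the
embedding theorem.

\section{Formulation of Main Results.}

{\bf 2.1.} In [Br2] the covering is given over a manifold $N$ with
$\pi_1(M)=\pi_1(N)$, in which $\overline M$ has a connected Stein
neighbourhood. (For the peak point theorem this follows from (III) below.)
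Take that neighbourhood as $X$. Its preimage $X'$ is connected, since
$\pi_1(X)\to\pi_1(N)$ is onto. The path metric of $X'$ dominates that of
the covering of $N$, so uniform continuity is inherited. Thus the setting
of [Br2] is contained in ours.

The first result is [Br2, Theorem 2.1].

\begin{Th}\label{t1}
Let $\phi:X'\to\mathbb{R}$ be uniformly continuous. Then there is a
function $f_\phi$, holomorphic in a neighbourhood of $\overline{M'}$, such
that $|f_\phi-\phi|$ and $|df_\phi|$ are bounded on $\overline{M'}$.
\end{Th}

\noindent{\bf 2.2.} The next result contains [Br2, Theorem 2.4 and
Corollary 2.5].

\begin{Th}\label{t2}
Let $M$ be strictly pseudoconvex with $C^2$ boundary, let $\psi$ be a
weight, and let $y\in bM'$. Then there is a function that peaks at $y$ and
belongs to $H^p_\psi(M')$ for all $1\leq p<\infty$.
\end{Th}

\noindent{\bf 2.3.} Let $n\geq2$, and let $D\subset\subset M$ be an open
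set with connected boundary of class $C^k$, $1\leq k\leq\infty$. A
continuous function $f$ on $bD'$ is $CR$ if $\int_{bD'}f\,\dbar\beta=0$ for
all test forms $\beta$ of type $(n,n-2)$. The following is
[Br2, Theorem 2.7], together with the estimate of [Br2, Remark 2.8].

\begin{Th}\label{t3}
Let $\psi$ be a weight, $1\leq p\leq\infty$ and $0\leq s\leq k$. Each
$CR$-function $f\in C^s(bD')$ with $|f|^{bD}_{p,\psi}<\infty$ has an
extension $F\in{\cal H}_{p,\psi}(D')\cap C^s(\overline{D'})$. Moreover,
$|F|^D_{p,\psi}\leq c\,|f|^{bD}_{p,\psi}$ with $c$ independent of $f$.
\end{Th}

\noindent{\bf 2.4.} In [Br2, Theorem 2.10] finitely many separating
functions are found in ${\cal H}_{2,1}(M')\cap C(\overline{M'})$. The
covering there is regular, and a subgroup of finite index in its deck group
must have a faithful linear representation whose flat bundle is
topologically trivial. These assumptions can be dropped.

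\begin{Th}\label{t4}
For each weight $\psi$ and $1\leq p\leq\infty$ there are $2n+1$ functions
in ${\cal H}_{p,\psi}(M')\cap C(\overline{M'})$ that separate the points of
$\overline{M'}$.
\end{Th}

\section{Preliminary Results.}

{\bf 3.1.} We use the following classical facts. All of them are about
scalar functions, and none involves a covering.

\medskip
\noindent(I) {\em The $L^2$ estimate} of H\"ormander and
Andreotti--Vesentini, in the form of [D, Th\'eor\`eme 5.1] applied to the
anticanonical bundle. Let $(Z,\omega)$ be a K\"ahler manifold that also
carries some complete K\"ahler metric. Let $\varphi$ be plurisubharmonic,
with $i\partial\dbar\varphi+{\rm Ric}(\omega)\geq\omega$ as currents. If
$\alpha$ is a $\dbar$-closed $(0,1)$-form for which the right side below is
finite, then $\dbar u=\alpha$ has a solution with
$$
\int_Z|u|^2e^{-\varphi}dV_\omega\leq
c\int_Z|\alpha|^2_\omega\,e^{-\varphi}dV_\omega .
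$$
Here $c$ is an absolute constant, so $Z$ need not be connected.

\medskip
\noindent(II) {\em Stein manifolds} [H, Chapters V and VII]. A Stein
manifold embeds as a closed submanifold of some $\Co^m$, and hence has a
complete K\"ahler metric. Its smooth $\dbar$-closed $(0,1)$-forms are
$\dbar$-exact. If holomorphic functions $\Theta_1,\dots,\Theta_l$ on it
have no common zero, then $\sum a_j\Theta_j=1$ for some holomorphic $a_j$.

\medskip
\noindent(III) {\em Strict pseudoconvexity} (see [HeL]). Let $M$ be a
relatively compact strictly pseudoconvex domain with $C^2$ boundary in a
Stein manifold. Then $\overline M$ has a basis of Stein neighbourhoods.
Each $v\in bM$ is the centre of a coordinate ball $U$ carrying a
holomorphic function $P$ (a Levi polynomial) with $P(v)=0$ and
${\rm Re}\,P(x)\geq c|x-v|^2$ on $\overline M\cap U$, where $c>0$.

\medskip
\noindent(IV) {\em Bochner's theorem and boundary regularity}
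([HL, Section 5]; [Ha, Theorem 3.14 and the discussion after it]). For $D$
as in 2.3, each continuous $CR$-function on $bD$ extends to an element of
${\cal O}(D)\cap C(\overline D)$. Boundary regularity is local: if a
function is holomorphic on one side of a $C^k$ hypersurface and continuous
up to it, with boundary values of class $C^s$, $s\leq k$, then it is $C^s$
up to the hypersurface. As in [Br2], these two facts serve only for the
extension theorem.

\medskip
\noindent{\bf 3.2.} From now on $X$ is a closed submanifold of $\Co^m$. We
add the induced Euclidean metric to the given Riemannian metric. This
increases $d$, so it preserves uniform continuity. Over compact subsets of
$X$ it changes norms and volumes only by bounded factors. We may therefore
assume that the metric is complete, so that closed balls in $X'$ are
compact.

Coordinate balls are taken relatively compact in their charts. The
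components of the preimage of such a ball under a covering are called
{\em sheets}. The letter $C$ denotes constants that may change from line to
line.

Cutting a path into short pieces shows that each uniformly continuous
$\phi$ satisfies, for some $L$,
\begin{equation}\label{lip}
|\phi(z)-\phi(w)|\leq L\,(1+d(z,w)),\qquad z,w\in X' .
\end{equation}

\noindent{\bf 3.3.} We now construct the kernel.

\begin{Proposition}\label{ker}
Let $\Omega\subset\subset X$ be open and let $A\geq2$. There are
$K\in{\cal O}(\Omega'\times\Omega')$ and a constant $C$ such that for all
$z\in\Omega'$ and $x\in\Omega$:
\begin{itemize}
\item[{\rm(a)}] $K(z,z)=1$, and $K(z,w)=0$ if $r(w)=r(z)$, $w\neq z$;
\item[{\rm(b)}] $\displaystyle\sum_{w\in r^{-1}(x)}
\big(|K(z,w)|+|K(w,z)|\big)\,e^{A\,d(z,w)}\leq C$;
\item[{\rm(c)}] $\displaystyle\sum_{w\in r^{-1}(x)}K(z,w)$ depends only on
$r(z)$ and $x$.
\end{itemize}
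\end{Proposition}

\noindent{\bf Proof.} Suppose first that $X'$ is the universal covering,
with deck group $\Gamma$. The diagonal action of $\Gamma$ gives a covering
$$
q:(X'\times X')/\Gamma\to X\times X .
$$
Functions on its total space are $\Gamma$-invariant functions of $(z,w)$.
One of them is $\sigma:=d(z,w)$. By the triangle inequality, the
oscillation of $\sigma$ on the sheets over a fixed coordinate ball is
uniformly bounded.

Let $W$ be the intersection of $X$ with an open ball of $\Co^m$ containing
$\overline\Omega$, and put $Z:=q^{-1}(W\times W)$. Since $W\times W$ is
Stein, it has a complete K\"ahler metric, which lifts to one on $Z$. Let
$\omega$ be the lift to $Z$ of the Euclidean K\"ahler form. Its Ricci
curvature is bounded because $\overline W$ is compact.

\smallskip
{\em The function $\varphi$.} Cover $\overline W\times\overline W$ by
finitely many coordinate balls $B_i$, and choose
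$\chi_i\in C_0^\infty(B_i)$ with sum $1$ on this set. On each sheet over
$B_i$ let $\sigma_i$ be the constant equal to the value of $\sigma$ at the
centre of the sheet. Put $\tilde\sigma:=\sum_i(\chi_i\circ q)\sigma_i$ on
$Z$. The functions $\sigma_i-\sigma$ are bounded, hence so is
$\tilde\sigma-\sigma$. Over $B_j$ we have
$\partial\dbar\tilde\sigma=\sum_i(\sigma_i-\sigma_j)\,q^*\partial\dbar\chi_i$,
which is bounded as well. So for large $t$ the function
$$
\varphi:=t\big(|r(z)|^2+|r(w)|^2\big)-A\tilde\sigma+2n\log|r(z)-r(w)|
$$
satisfies the hypotheses of (I) on $Z$. Also $e^{A\sigma}\leq Ce^{-\varphi}$.

\smallskip
{\em The cut-off.} Let $3\epsilon>0$ be smaller than the injectivity radius
of $X$ at all points of $\overline W$. For $z\in W'$ the map $r$ is
injective on the ball of radius $3\epsilon$ about $z$, and it preserves
distances from the centre of this ball. Put $\chi:=\theta(\sigma)$, where
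$\theta$ is smooth, $\theta=1$ on $[0,\epsilon]$ and $\theta=0$ on
$[2\epsilon,\infty)$. Then $\chi$ is smooth on $Z$, has bounded
differential, and satisfies (a). Its support has finite volume, since $q$
is injective there. On the support of $\dbar\chi$ we have
$\epsilon\leq\sigma\leq2\epsilon$, so there $|r(z)-r(w)|$ is bounded away
from $0$ and $\varphi$ is bounded. Hence
$\int_Z|\dbar\chi|_\omega^2\,e^{-\varphi}dV_\omega<\infty$.

\smallskip
{\em The kernel.} By (I) there is $u\in L^2(Z,e^{-\varphi}dV_\omega)$ with
$\dbar u=\dbar\chi$. Then $\chi-u$ is holomorphic, so $u$ is continuous.
The submanifold $\{r(z)=r(w)\}$ has real codimension $2n$, so
$e^{-\varphi}$ is not integrable near any of its points. Therefore $u$
vanishes on it. The holomorphic function
$$
K:=(\chi-u)^2
$$
thus satisfies (a), and $\int_Z|K|e^{A\sigma}dV_\omega<\infty$.

Apply the mean value inequality to $|K|$ on each sheet over a coordinate
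ball in $W\times W$, and add the results. Since $\sigma$ has bounded
oscillation on sheets, the sums of $|K|e^{A\sigma}$ over the fibres of $q$
are bounded over the compact set $\overline\Omega\times\overline\Omega$.
Now fix $z$ and let $w$ run through $r^{-1}(x)$. Then $(z,w)$ runs exactly
once through the fibre of $q$ over $(r(z),x)$, and $(w,z)$ runs exactly
once through the fibre over $(x,r(z))$. This gives (b) and (c).

\smallskip
{\em Other coverings.} Any connected covering is the quotient of the
universal one by a subgroup $H\subset\Gamma$. Put
$$
K_H(Hz,Hw):=\sum_{\eta\in H}K(z,\eta w)=\sum_{\eta\in H}K(\eta z,w).
$$
The two sums agree by the invariance of $K$, so $K_H$ is well defined. It
is holomorphic by (b) and Montel's theorem. Each fibre of the universal
covering is a disjoint union of $H$-orbits, and
$d(Hz,Hw)\leq d(z,\eta w)$ for all $\eta\in H$. Hence $K_H$ inherits (a),
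(b) and (c). \hfill$\Box$

\medskip
We note two consequences of (b). First,
\begin{equation}\label{tail}
\sum_{w\in r^{-1}(x),\ d(z,w)>R}|K(z,w)|\,e^{d(z,w)}\leq Ce^{-R}.
\end{equation}
A ball in $X'$ meets only finitely many sheets over a given coordinate
ball. So (\ref{tail}) shows that the series in Sections 4 and 6, indexed
locally by sheets, converge locally uniformly.

Second, let $\psi$ be a weight, let $L$ be the constant in (\ref{lip}) for
$\log\psi$, and take $A\geq L$. Then
$\psi(z)\leq e^L\psi(y)e^{A\,d(z,y)}$. Since $K$ is bounded, (b) gives
\begin{equation}\label{col}
K(\cdot,y)\in{\cal H}_{p,\psi}(\Omega')\qquad
\mbox{for all }y\in\Omega',\ 1\leq p\leq\infty .
\end{equation}

For the rest of the paper fix Stein open sets
$M\subset\subset\Omega_0\subset\subset\Omega\subset\subset X$, for example
intersections of $X$ with large balls. Let $K$ be the kernel for $\Omega$,
with $A\geq L$ whenever a weight is given.

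\section{Proof of Theorem \ref{t1}.}

For $x\in\Omega$, property (c) allows us to define
$\Theta_x\in{\cal O}(\Omega)$ by
$$
\Theta_x(r(z)):=\sum_{w\in r^{-1}(x)}K(z,w).
$$
By (a), $\Theta_x(x)=1$. Hence finitely many of these functions,
$\Theta_{x_1},\dots,\Theta_{x_l}$, have no common zero on the compact set
$\overline{\Omega_0}$. By (II) there are $a_j\in{\cal O}(\Omega_0)$ with
$\sum a_j\Theta_{x_j}=1$. Define $f_\phi\in{\cal O}(\Omega_0')$ by
$$
f_\phi(z):=\sum_{j=1}^l a_j(r(z))\sum_{w\in r^{-1}(x_j)}K(z,w)\,\phi(w).
$$
The coefficients of the values $\phi(w)$ add up to $1$. So (\ref{lip}) and
(b) give
\begin{align*}
|f_\phi(z)-\phi(z)|
&\leq L\sum_{j}|a_j(r(z))|\sum_{w\in r^{-1}(x_j)}|K(z,w)|\,(1+d(z,w))\\
&\leq CL\sum_j|a_j(r(z))| .
\end{align*}
This is bounded over each compact subset of $\Omega_0$. In particular
$f_\phi$, like $\phi$, has uniformly bounded oscillation on the sheets over
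any coordinate ball $B\subset\subset\Omega_0$. Cauchy's inequalities over
finitely many such balls bound $|df_\phi|$ on $\overline{M'}$.
\hfill$\Box$

\section{Proof of Theorem \ref{t2}.}

Let $v:=r(y)$. We recall the classical peak function on the base. Take $U$
and $P$ from (III), and take $\chi\in C_0^\infty(U)$ equal to $1$ near $v$.
We have ${\rm Re}\,P>0$ on $\overline M\cap{\rm supp}\,\dbar\chi$. Hence
$\alpha:=\log P\cdot\dbar\chi$, extended by zero, is smooth, bounded and
$\dbar$-closed on a Stein neighbourhood $V\subset\subset X$ of
$\overline M$. Solve $\dbar u=\alpha$ on $V$ and put
$G:=\chi\log P-u\in{\cal O}(M)$. Then
\begin{equation}\label{log}
|G(x)|\to\infty\ \mbox{ as }x\to v,\qquad
|G(x)|\leq C\big(1+\big|\log|x-v|\big|\big)\ \mbox{ on }M .
\end{equation}
We claim that the required function is
$$
F(z):=G(r(z))\,K(z,y),\qquad z\in M' .
$$
By (\ref{col}) and (\ref{log}), for each finite $p$,
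$$
\int_{M'}|F|^p\psi\,dV\leq
\big(|K(\cdot,y)|^M_{p,\psi}\big)^p\int_M|G|^p\,dV<\infty .
$$
Let $B\subset\Omega$ be a coordinate ball centred at $v$. Over
$M\setminus B$ both factors of $F$ are bounded. On the sheet over $B$ that
contains $y$, the function $F$ is bounded away from $y$, and it tends to
infinity at $y$ because $K(y,y)=1$. On every other sheet the bounded
function $K(\cdot,y)$ vanishes at the centre, by (a). The Schwarz lemma
gives $|K(z,y)|\leq C|r(z)-v|$ there, with one constant for all these
sheets. By (\ref{log}), $F$ is bounded on their union. Thus $F$ peaks at
$y$. \hfill$\Box$

\begin{R}
{\rm For the case $\psi=1$ alone, which is [Br2, Theorem 2.4], even the
kernel can be bypassed: use the construction of [Br4, Section 3.2] and
square the result. Lift $\chi\log P$ and $\alpha$ to the sheet through $y$
only, and extend them by zero. By (I), with $\varphi=t|r(z)|^2$ and $t$
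large, there is $u\in L^2(V')$ with $\dbar u=\alpha$. It is smooth, and
holomorphic off a compact subset of $X'$, so the mean value inequality
shows that it is bounded on $M'$. Then $\chi\log P-u$ peaks at $y$ and lies
in $L^{2p}(M')$ for $1\leq p<\infty$. Its square peaks at $y$ and lies in
every $H^p_1(M')$.}
\end{R}

\section{Proof of Theorem \ref{t3}.}

For $p<\infty$ apply Theorem \ref{t1} to $\phi=\log\psi$. The function
$e^{f_\phi/p}$ is holomorphic and zero-free on $M'$, and its modulus is
comparable to $\psi^{1/p}$. Multiplying $f$ by it reduces the theorem to
the case $\psi=1$. For $p=\infty$ the weight plays no role. So let
$\psi=1$ and $Q:=|f|^{bD}_{p,1}$. In particular $|f|\leq Q$. Put
$$
T(z,x):=\sum_{w\in r^{-1}(x)}K(z,w)f(w),\qquad z\in\Omega',\ x\in bD .
$$
By (\ref{tail}) the series converges locally uniformly in $(z,x)$. Locally
in $x$, each term is a $CR$-function times a holomorphic function. So $T$
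is continuous, holomorphic in $z$ and $CR$ in $x$.

By (IV), $T(z,\cdot)$ extends to an element of
${\cal O}(D)\cap C(\overline D)$, for which we keep the same notation. The
maximum principle, applied to $T(z,\cdot)-T(z_0,\cdot)$, shows that $T$ is
continuous on $\Omega'\times\overline D$. By the maximum principle and the
Hahn--Banach theorem, evaluation at $x\in D$ is represented on
${\cal O}(D)\cap C(\overline D)$ by a measure $\mu_x$ on $bD$ of total
variation $1$. Thus
\begin{equation}\label{rep}
T(z,x)=\int_{bD}T(z,\xi)\,d\mu_x(\xi),
\end{equation}
and so the extended $T$ is still holomorphic in $z$. Consequently
$$
F(z):=T(z,r(z))
$$
belongs to ${\cal O}(D')\cap C(\overline{D'})$. By (a), $F=f$ on $bD'$.
Then $F\in C^s(\overline{D'})$ by the local statement in (IV).

For the estimate, fix $x\in D$ and $\xi\in bD$. By (b), the matrix
$(K(z,w))$ with $z\in r^{-1}(x)$, $w\in r^{-1}(\xi)$ has absolute row and
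column sums at most $C$. By Schur's test its norm on $l^p$ is at most $C$.
Hence $\|T(\cdot,\xi)\|_{l^p(r^{-1}(x))}\leq CQ$. Minkowski's inequality in
(\ref{rep}) now gives $\|F\|_{l^p(r^{-1}(x))}\leq CQ$, that is,
$|F|^D_{p,1}\leq CQ$. \hfill$\Box$

\section{Proof of Theorem \ref{t4}.}

The Banach space $E:={\cal H}_{p,\psi}(\Omega')$ separates any two distinct
points $y,z\in\Omega'$. Indeed, $K(\cdot,y)\in E$ by (\ref{col}). If
$r(y)=r(z)$, this function equals $1$ at $y$ and $0$ at $z$. Otherwise
multiply it by the lift of an affine function on $\Co^m$ that equals $1$ at
$r(y)$ and $0$ at $r(z)$.

Let $S_0$ be the complement of the diagonal in $\Omega'\times\Omega'$, a
complex manifold of dimension $2n$. Suppose that $f_1,\dots,f_j\in E$ have
been chosen so that the analytic set
$$
S_j:=\{(y,z)\in S_0:\ f_i(y)=f_i(z)\mbox{ for all }i\leq j\}
$$
has dimension at most $2n-j$. Pick one pair in each of its countably many
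irreducible components. The functions that fail to separate a given pair
form a proper closed subspace of $E$. By Baire's theorem some
$f_{j+1}\in E$ separates all the chosen pairs. Then $S_{j+1}$ contains no
component of $S_j$, so $\dim S_{j+1}\leq 2n-j-1$. It follows that
$S_{2n+1}$ is empty. The restrictions of $f_1,\dots,f_{2n+1}$ to
$\overline{M'}$ are the required functions. \hfill$\Box$

\end{document}
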